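\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\title{An elementary proof of the similarity between\\
the Mandelbrot set and Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\parag}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\QED}{\hfill$\blacksquare$}

\begin{document}
\maketitle

\begin{abstract}
At a semi-hyperbolic parameter, suitable magnifications of the Mandelbrot
set and of the Julia set have a common limit, which is the preimage of the
Julia set under an entire function. This is Kawahira's form of the theorems
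of Tan Lei and Rivera-Letelier. We derive it from one identity for the
difference of two orbits. The expansion and transversality properties on
which the theorem rests are also proved, by short direct arguments.
\end{abstract}

\section{An identity for two orbits}

Put $f_c(z)=z^2+c$ and fix $c_0\in\C$. The orbit of the critical value $c_0$
can be perturbed by moving its initial point, or by moving the parameter.
The following formula compares the two perturbations.

\begin{lem}[Difference of two orbits]\label{lem_id}
For $s,t\in\C$ and $j\ge0$, set
$$
x_j:=f_{c_0}^j(c_0+s),\qquad y_j:=f_{c_0+t}^j(c_0+t),\qquad
E_j:=\prod_{0\le i<j}(x_i+y_i).
$$
If $E_n\ne0$, then
\begin{equation}\label{eq_id}
y_n-x_n=E_n\Bigl(t\sum_{j=0}^n\frac1{E_j}-s\Bigr).
\end{equation}
\end{lem}

\parag{Proof.}
We have $E_0=1$, $y_0-x_0=t-s$, and
$y_{j+1}-x_{j+1}=(x_j+y_j)(y_j-x_j)+t$.
Divide the last equality by $E_{j+1}$ and sum over $j<n$. \QED

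\parag{Application to the similarity theorem.}
Tan Lei \cite{TL} proved that the Mandelbrot set and the Julia set are
asymptotically similar at a Misiurewicz parameter. Rivera-Letelier \cite{RL}
extended this to semi-hyperbolic parameters, with an error estimate that we
do not pursue. Kawahira \cite{K1} explained the similarity by showing that
the rescaled iterates in the two planes converge to the same entire function;
see also \cite{K2} for the Misiurewicz case. Our subject is his theorem
``Ressemblance entre $M$ et $J$'', including the existence of this function.
Related results for recurrent parameters are in \cite{GS,JX}.

The proof in \cite{K1} starts from Ma\~n\'e's theorem, by which the
$\omega$-limit set of the critical point is hyperbolic \cite{Ma,CJY}.
It shows that the critical orbit lands on this set, and builds a generalized
Poincar\'e function there by Koebe estimates. It then follows the set and
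the function through a holomorphic motion, and returns to the parameter
plane by quoting a transversality theorem \cite{RL,vS}. The proof in
\cite{K2} has the same plan, with a repelling cycle as the hyperbolic set
and with transversality quoted from \cite{DH}.

We dispense with the Poincar\'e functions, the Koebe estimates and the
holomorphic motion, and we quote neither Ma\~n\'e's theorem nor a
transversality theorem. They are replaced by:
\begin{enumerate}
\item one induction on \eqref{eq_id}, which gives the normality of both
rescaled families and the equality of their limits (Section~\ref{sec_key});
\item a proof of expansion that compares two inverse branches at the
midpoint of a segment (Section~\ref{sec_exp});
\item Levin's area argument for transversality \cite{Le}, which becomes very
short for a non-recurrent critical point (Section~\ref{sec_trans}).
\end{enumerate}
The induction is a distortion estimate of the kind used by Benedicks and
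Carleson \cite{BC}. The passage from convergence of functions to convergence
of sets is Kawahira's.

\parag{Notation and prerequisites.}
We write $\D(x,r)$ for the open disk with center $x$ and radius $r$, and
$\D(r):=\D(0,r)$. The set of points with bounded orbit under $f_c$ is
$K(f_c)$, its boundary is the Julia set $J(f_c)$, and
$M:=\{c : c\in K(f_c)\}$ is the Mandelbrot set.

Besides basic complex analysis, the proof uses only the following textbook
facts (see \cite{Mi}). The sets $K(f_c)$ and $J(f_c)$ are compact and
completely invariant, $\C\setminus K(f_c)$ is connected, and periodic points
are dense in $J(f_c)$. If $|c|\le3$, then $K(f_c)\subset\overline{\D(3)}$.
If $c\in M$, then $c\in K(f_c)\subset\overline{\D(2)}$.

\section{Similarity between $M$ and $J$}

\subsection{The similarity}

\parag{Semi-hyperbolic parameters.}
A parameter $c_0\in\partial M$ is \emph{semi-hyperbolic} if its critical
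value lies in the Julia set and is not recurrent:
$$
c_0\in J(f_{c_0})\qquad\text{and}\qquad
\delta:=\inf_{n\ge1}|f_{c_0}^n(c_0)-c_0|>0 .
$$
(By the classification of Fatou components \cite[\S16]{Mi}, the first
condition is equivalent on $\partial M$ to the absence of parabolic cycles.
It is stated in that form in \cite{RL,K2} and left implicit in \cite{K1}.)

We fix such a parameter for the rest of the paper and write
$$
f:=f_{c_0},\quad K:=K(f),\quad J:=J(f),\quad z_n:=f^n(c_0),\quad
D_n:=(f^n)'(c_0)=\prod_{0\le j<n}2z_j .
$$
Let $P\subset J$ be the closure of $\{z_n\}_{n\ge0}$. Since
$z_n^2=z_{n+1}-c_0$, we have $|z|\ge\sqrt\delta$ on $P$. In particular, no
iterate of $f$ has a critical point on $P$. The following known properties
are proved in Section~\ref{sec_semi}, independently of the present section.

\begin{prop}\label{prop_semi}
For a semi-hyperbolic parameter $c_0$:
\begin{enumerate}[\rm (1)]
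\item there are $C\ge1$ and $0<\theta<1$ such that
$|(f^n)'|\ge C^{-1}\theta^{-n}$ on $P$ for all $n\ge0$;
\item the sum $\lam:=\sum_{n\ge0}1/D_n$ is not zero;
\item $K=J$.
\end{enumerate}
\end{prop}

\parag{Rescaled iterates.}
Define the polynomials
$$
\phi_n(w):=f^n\Bigl(c_0+\frac{w}{D_n}\Bigr),\qquad
\Phi_n(w):=f_c^n(c)\quad\text{with}\quad c=c_0+\frac{w}{\lam D_n}.
$$
The next lemma, proved in Section~\ref{sec_key}, links the two planes.

\begin{lem}\label{lem_key}
The sequences $\{\phi_n\}$ and $\{\Phi_n\}$ are locally uniformly bounded on
$\C$, and $\Phi_n-\phi_n\to0$ locally uniformly on $\C$.
\end{lem}

\parag{Similarity.}
For a closed set $A\subset\C$ and $r>0$, let
$[A]_r:=(A\cap\D(r))\cup\partial\D(r)$.

\begin{thm}[Similarity between $M$ and $J$ \cite{TL,RL,K1}]\label{thm_main}
Let $c_0\in\partial M$ be semi-hyperbolic. There exist integers
$n_k\to\infty$, nonzero complex numbers $\rho_k\to0$, a constant $Q\ne0$ and
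a nonconstant entire function $\phi$ such that
\begin{equation}\label{eq_conv}
f^{n_k}(c_0+\rho_kw)\to\phi(w)\qquad\text{and}\qquad
f_{c_0+Q\rho_kw}^{n_k}(c_0+Q\rho_kw)\to\phi(w)
\end{equation}
locally uniformly on $\C$. For any such data and every $r>0$, the set
$\cJ:=\phi^{-1}(J)$ satisfies
\begin{enumerate}[\rm (a)]
\item $[\rho_k^{-1}(J-c_0)]_r\to[\cJ]_r$,
\item $[Q^{-1}\rho_k^{-1}(M-c_0)]_r\to[\cJ]_r$
\end{enumerate}
in the Hausdorff metric as $k\to\infty$.
\end{thm}

\parag{Proof of existence.}
By Lemma~\ref{lem_key} and Montel's theorem, some subsequence $\phi_{n_k}$
converges to an entire function $\phi$, and $\Phi_{n_k}$ has the same limit.
As $\phi_n'(0)=1$ for all $n$, this limit is nonconstant. Take
$\rho_k:=1/D_{n_k}$, which tends to $0$ by Proposition~\ref{prop_semi}(1),
and $Q:=1/\lam$.

\parag{Proof of (a) and (b).}
For (a), let $\psi_k$ be the first sequence in \eqref{eq_conv} and put
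$\gamma_k(w):=c_0$. For (b), let $\psi_k$ be the second and put
$\gamma_k(w):=c_0+Q\rho_kw$. Since $J=K$, the magnified set is in both cases
$$
A_k=\{w\in\C : \psi_k(w)\in K(f_{\gamma_k(w)})\}.
$$

Suppose that $w_k\in A_k$ and $w_k\to w$ along a subsequence. For large $k$,
the orbit of $\psi_k(w_k)$ under $f_{\gamma_k(w_k)}$ stays in
$\overline{\D(3)}$. Hence so does the orbit of $\phi(w)$ under $f$. Thus
$\phi(w)\in K=J$, that is, $w\in\cJ$.

Conversely, let $w\in\cJ$. Since $\phi$ is open, there are points $w'$
arbitrarily close to $w$ such that $\phi(w')$ is periodic, say of period $m$.
The function $f^m\circ\phi-\phi$ is nonconstant and vanishes at $w'$. By
Hurwitz's theorem, for large $k$ there are points $w_k\to w'$ with
$f^m_{\gamma_k(w_k)}(\psi_k(w_k))=\psi_k(w_k)$. They belong to $A_k$, so
$\dist(w,A_k)\to0$.

Both properties pass to $[A_k]_r$ and $[\cJ]_r$, because $\D(r)$ is open and
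all these sets contain $\partial\D(r)$. For compact subsets of
$\overline{\D(r)}$, the two properties amount to Hausdorff convergence. \QED

\parag{Example.}
For $c_0=-2$ we have $D_n=-4^n$ for $n\ge1$. Hence $\lam=2/3$ and $Q=3/2$,
in agreement with \cite{K2}. (The equality $Q=\lam$ in a remark of \cite{K1}
should read $Q=1/\lam$.) The identification of the similarity factor by the
series $\lam$ is due to Rivera-Letelier \cite{RL}.

\subsection{Proof of Lemma~\ref{lem_key}}\label{sec_key}

Proposition~\ref{prop_semi}(1), applied at $z_j$, gives
\begin{equation}\label{eq_geom}
|D_j|\le C\theta^{n-j}|D_n|\qquad(0\le j\le n).
\end{equation}
As $|z_j|\ge\sqrt\delta$, there is therefore a constant $S\ge1$ such that
$$
\sum_{j\ge0}\frac1{|D_j|}\le S\qquad\text{and}\qquad
\sum_{j<n}\Bigl|\frac{D_j}{z_j}\Bigr|\le S|D_n|\quad\text{for all }n .
$$
Put $\e:=1/(12S^2)$. We use the notation of Lemma~\ref{lem_id}.

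\parag{The estimate.}
Fix $n$ and put $h:=\e/|D_n|$. We claim that for all $j\le n$ and all
$s,t$ with $|s|,|t|\le h$,
\begin{equation}\label{eq_est}
\frac12\le\Bigl|\frac{E_j}{D_j}\Bigr|\le2
\qquad\text{and}\qquad |y_j-x_j|\le6Sh|D_j| .
\end{equation}
Note that $y_j=z_j$ when $t=0$, and $x_j=z_j$ when $s=0$. So the second
inequality includes the bounds $|x_j-z_j|,\,|y_j-z_j|\le6Sh|D_j|$.

Assume the claim for all indices $i<j$, and write $x_i+y_i=2z_i(1+e_i)$. Then
$$
\sum_{i<j}|e_i|\le6Sh\sum_{i<j}\Bigl|\frac{D_i}{z_i}\Bigr|\le6S^2\e=\frac12 .
$$
Hence the modulus of $E_j/D_j=\prod_{i<j}(1+e_i)$ lies between $1/2$ and
$\exp(1/2)<2$. Now \eqref{eq_id} gives
$|y_j-x_j|\le2|D_j|(2Sh+h)\le6Sh|D_j|$, and the claim follows by induction.
Taking $j=n$ and using $|z_n|\le2$, we obtain in particular
\begin{equation}\label{eq_bound}
|x_n|,\,|y_n|\le3\qquad\text{whenever}\qquad |s|,\,|t|\le\e/|D_n| .
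\end{equation}

\parag{Boundedness.}
From now on take $s=w/D_n$ and $t=s/\lam$, so that $x_n=\phi_n(w)$ and
$y_n=\Phi_n(w)$. Let $w$ range over a bounded set. By \eqref{eq_geom}, there
is an $N$ such that $|s|,|t|\le\e/|D_{n-N}|$ for all $n\ge N$. Then
$|x_{n-N}|,|y_{n-N}|\le3$ by \eqref{eq_bound}. Only $N$ iterations remain,
and the parameters $c_0+t$ are bounded. Thus $x_n$ and $y_n$ are bounded
independently of $n$ and $w$.

\parag{Convergence.}
Fix $w$ with $|w|\le\e\min(1,|\lam|)$, so that \eqref{eq_est} holds for all
$j\le n$. Since $s=\lam t$, the identity \eqref{eq_id} gives
$$
|\Phi_n(w)-\phi_n(w)|\le
\frac{2|w|}{|\lam|}\,\Bigl|\sum_{j=0}^n\frac1{E_j}-\lam\Bigr| .
$$
As $n\to\infty$ we have $s,t\to0$, so $E_j\to D_j$ for each fixed $j$.
Moreover $|1/E_j|\le2/|D_j|$ for $j\le n$. By dominated convergence, the sum
tends to $\lam$. Thus $\Phi_n-\phi_n\to0$ pointwise on a disk, and by
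Vitali's theorem locally uniformly on $\C$. \QED

\section{Properties of semi-hyperbolic parameters}\label{sec_semi}

It remains to prove Proposition~\ref{prop_semi}. Parts (1) and (3) use a
classical observation that goes back to Fatou.

\begin{lem}[Shrinking]\label{lem_shrink}
Let $g_i$ be holomorphic functions on a domain $\Omega$, and let
$a\in\Omega$ satisfy $g_i(a)\in J$ for all $i$. If the functions
$f^{k_i}\circ g_i$ are uniformly bounded for some sequence $k_i\to\infty$,
then $g_i-g_i(a)\to0$ locally uniformly on $\Omega$.
\end{lem}

\parag{Proof.}
Let $|f^{k_i}\circ g_i|<L$ with $L\ge3$. As $f^{-1}(\D(L))\subset\D(L)$, we
have $|f^k\circ g_i|<L$ for $0\le k\le k_i$. So $\{g_i\}$ is normal, and each
limit $g$ takes its values in $K$. Since $g(a)\in\partial K$, the map $g$ is
not open. Hence it is constant. \QED

\subsection{Expansion}\label{sec_exp}

\parag{Proof of Proposition~\ref{prop_semi}(1).}
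For $j,k\ge0$, let $g_{j,k}$ be the germ of $f^{-k}$ that sends $z_{j+k}$ to
$z_j$. There is an $r\in(0,1]$ with the following property for all $j,k$:
\begin{quote}
$(\ast)$ If $g_{j,k}$ extends holomorphically to $\D(z_{j+k},r)$, then
$|g_{j,k}-z_j|<\delta/2$ on $\D(z_{j+k},r/2)$.
\end{quote}
Indeed, apply Lemma~\ref{lem_shrink} to sequences of maps of the form
$w\mapsto g_{j,k}(z_{j+k}+rw)$ on $\D(1)$, with $a=0$. It yields an $N$ such
that $(\ast)$ holds for all $k\ge N$, all $j$ and all $r\le1$. The finitely
many maps $f^k$ with $k<N$ have no critical point on the compact set $P$. So
for these $k$ the inverse function theorem gives $(\ast)$ for all $j$, once
$r$ is small.

We show by induction on $k$ that every $g_{j,k}$ does extend to
$\D(z_{j+k},r)$. This is clear for $k=0$. Assume it for $k$, and consider
$g:=g_{j+1,k}$ on $\Delta:=\D(z_{j+k+1},r)$. It suffices to show that $g$
omits $c_0$, since a branch of $\sqrt{g-c_0}$ then extends $g_{j,k+1}$ to
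$\Delta$.

Suppose that $g(\zeta)=c_0$ with $\zeta\in\Delta$. Then
$\zeta=f^k(c_0)=z_k$, and the germ of $g$ at $z_k$ is $g_{0,k}$. So
$g=g_{0,k}$ on the convex set $\Delta\cap\D(z_k,r)$. The midpoint $\xi$ of
the centers of these two disks is at distance less than $r/2$ from each.
Applying $(\ast)$ to both branches gives
$$
|z_{j+1}-c_0|\le|z_{j+1}-g(\xi)|+|g_{0,k}(\xi)-c_0|<\delta ,
$$
contrary to the definition of $\delta$. This completes the induction.

All the branches now exist on disks of the same radius $r$. By
Lemma~\ref{lem_shrink} and Cauchy's estimate,
$1/(f^k)'(z_j)=g_{j,k}'(z_{j+k})$ tends to $0$ as $k\to\infty$, uniformly in
$j$. Hence $|(f^p)'|\ge2$ on $P$ for some $p\ge1$. Since $f(P)\subset P$ and
$0\notin P$, this proves (1) with $\theta=2^{-1/p}$. \QED

\parag{Remark.}
The statement is a special case of Ma\~n\'e's theorem \cite{Ma} (see also
\cite{CJY,ST}), and the idea of an induction that keeps pull-backs small is
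his. The midpoint allows us to work with univalent branches only.

\subsection{Transversality}\label{sec_trans}

The argument below is Levin's \cite{Le}. It is an instance of the
contraction of quadratic differentials under push-forward, familiar from
Thurston's work. Levin treats all summable critical orbits, and uses
approximation theorems. These are not needed here, because $c_0$ is isolated
in $P$.

\parag{Proof of Proposition~\ref{prop_semi}(2).}
By (1) we have $\sum1/|D_n|<\infty$. Hence
$$
R(z):=\sum_{n\ge0}\frac1{D_n(z-z_n)}
$$
is holomorphic on $\C\setminus K$. It is integrable for the area measure on
$V:=\D(3)\setminus K$, since the integrals of $1/|z-z_n|$ over $\D(3)$ are
uniformly bounded. By non-recurrence, $R(z)-1/(z-c_0)$ is bounded near
$c_0\in\partial K$. Therefore $R\not\equiv0$ on the connected set
$\C\setminus K$.

For $w\notin K$, use $w^2-z_n^2=f(w)-z_{n+1}$ to write
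$$
\frac1{4w^2}\Bigl(\frac1{w-z_n}+\frac1{-w-z_n}\Bigr)
=\frac1{2z_n}\Bigl(\frac1{f(w)-z_{n+1}}-\frac1{w^2}\Bigr).
$$
Divide by $D_n$ and sum over $n$. Since $2z_nD_n=D_{n+1}$ and
$f(w)-z_0=w^2$, we get
$$
\frac{R(w)+R(-w)}{4w^2}=R(f(w))-\frac{\lam}{w^2}.
$$
The set $V':=f^{-1}(V)\subset V\cap\D(\sqrt5)$ is symmetric about $0$, and
$f:V'\to V$ is two-to-one with Jacobian $4|w|^2$. If $\lam=0$, it follows that
$$
2\int_V|R|=\int_{V'}4|w|^2\,|R(f(w))|
=\int_{V'}|R(w)+R(-w)|\le2\int_{V'}|R| .
$$
Then $R$ vanishes on the annulus $\sqrt5<|z|<3$, and hence on
$\C\setminus K$. This is a contradiction. \QED

\subsection{Absence of interior}

Part (3) is usually deduced from Sullivan's theorem on wandering domains.
It also follows directly from (1).

\parag{Proof of Proposition~\ref{prop_semi}(3).}
At each point of $\Int K$ the derivatives $(f^n)'$ form a bounded sequence,
by Cauchy's estimate. They are nonzero there, because $0\in J$.

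Suppose that $x\in\Int K$. By (1), some iterate satisfies $|(f^p)'|>3/2$ on
a neighborhood of $P$. If $\dist(f^n(x),P)$ tended to $0$, the sequence
$(f^n)'(x)$ would thus be unbounded. So $f^{k_i}(x)\to y\in K\setminus P$
for some $k_i\to\infty$.

The component $W$ of $\C\setminus P$ containing $y$ meets $J$. Otherwise
$W\subset\Int K$, and since $\partial W\subset P$, the maximum principle for
$1/(f^n)'$ on $W$ would give $|(f^n)'(y)|\ge C^{-1}\theta^{-n}\to\infty$.

Choose $a\in W\cap J$ and a bounded simply connected domain
$\Omega\subset W$ containing $a$ and $y$. All critical values of $f^{k_i}$
lie in $P$. So for large $i$ there is a branch $g_i$ of $f^{-k_i}$ on
$\Omega$ that sends $f^{k_i}(x)$ to $x$. The points $g_i(a)$ lie in $J$, and
they tend to $x$ by Lemma~\ref{lem_shrink}. Thus $x\in J$, a
contradiction. \QED

\end{document}
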